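\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title{An elementary derivation of the limit longitudinal force in a two-dimensional comb drive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The electrostatic force on the rotor of a plane comb drive is studied when the fingers have period $\varepsilon$ and their tips are at distance $\varepsilon^\alpha$ from the opposite electrode. Gaudiello and Lenczner computed the limit of the scaled force for $\alpha\geq2$ by two-scale convergence. A short proof of their theorem is given here. It rests on the reflection principle and on the gradient estimate for a bounded harmonic function in a disc. The same proof covers every $\alpha>1$ and yields a rate of convergence.

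\medskip
\noindent 2010 AMS subject classifications: 35J05, 35B27
\end{abstract}

\section{Introduction}

A comb drive is a micro-actuator made of two conducting combs with interlocking fingers \cite{Tang}. One comb, the stator, is fixed and grounded. The other, the rotor, is held at a given voltage and is pulled along the fingers by the electric field. When the fingers are numerous, it is natural to look for an asymptotic formula for this force.

Such a formula was proved by Gaudiello and Lenczner \cite{GL} for a two-dimensional device of length $L$. In their model the fingers have period $\varepsilon$, the gaps at the tips have width $\varepsilon^\alpha$ with $\alpha\geq2$, and the voltage is $\varepsilon^\alpha V$. They showed that the longitudinal force tends to
\begin{equation}\label{formula}
-\frac{\epsilon_0}{2}V^2L\left(\meas(\omega^a)+\meas(\omega^b)\right),
\end{equation}
where $\epsilon_0$ is the permittivity of the vacuum and $\omega^a$, $\omega^b$ are the reference cross sections of the two families of fingers. Their proof, the only one known to us, rescales the domain and converts the force into a volume integral by means of a decomposition of the potential into singular and regular parts. It then identifies two-scale limits in three subdomains and proves convergence of the energies and corrector results. The cases $\alpha=2$ and $\alpha>2$ are handled separately.

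In this paper we estimate the field pointwise on the rotor, and none of these steps is needed. Vertical lines through the sides of the fingers cut the vacuum into rectangles. In each rectangle, the potential minus the potential of a parallel-plate capacitor is bounded by $1$ and vanishes on the two horizontal sides. It therefore extends by reflection to an infinite strip, and its gradient is at most $2/d$ at distance $d$ from the cuts. Very near a cut, a power map gives a better bound, which is square integrable. As a result, each of the $4L/\varepsilon$ cuts contributes $O(\varepsilon^\alpha)$ to the squared $L^2$ error of the scaled field. The total tends to zero as soon as $\alpha>1$. Thus \eqref{formula} also holds for $1<\alpha<2$, a range not covered by \cite{GL}.

The paper has four more sections. Section \ref{geometry} fixes the geometry, and Section \ref{problem} states the problem and the theorem. The two pointwise estimates are proved in Section \ref{estimates} and are integrated in Section \ref{conclusion}. No result of \cite{GL} is used.

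The devices we employ are known. Comparing the potential with its affine interpolant across a thin gap is standard for nearly touching conductors, see for instance \cite{Li}, and it underlies the small aspect ratio limit for membrane actuators \cite{LW}. Repeated reflection across a thin gap is used for insulating inclusions in \cite{BLY}. The exponent $2/3$ at a reentrant right angle is classical \cite{Grisvard} and also enters the proof in \cite{GL}.

\section{The geometry}\label{geometry}

The configuration is that of \cite{GL}. Fix $L>0$, $\alpha>1$, and
$$0<\zeta_1<\zeta_2<\zeta_3<\zeta_4<1,\qquad 0<l_1,\qquad l_1+2<l_2<l_3,$$
and put $\omega^a=]\zeta_1,\zeta_2[$ and $\omega^b=]\zeta_3,\zeta_4[$. For $\varepsilon=L/n$ with $n\in\mathbb N$, write
$$h=\varepsilon^\alpha,\qquad I^a=\bigcup_{k=0}^{n-1}\varepsilon(k+\omega^a),\qquad I^b=\bigcup_{k=0}^{n-1}\varepsilon(k+\omega^b).$$
The dependence of the sets on $\varepsilon$ and $\alpha$ is left out of the notation. Since $\alpha>1$, we may and do take $\varepsilon$ so small that
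\begin{equation}\label{small}
h\leq1,\qquad h\leq\varepsilon\min\{\zeta_1,\ \zeta_2-\zeta_1,\ \zeta_3-\zeta_2,\ \zeta_4-\zeta_3,\ 1-\zeta_4\}.
\end{equation}
The rotor, the stator, and the vacuum are, respectively,
\begin{align*}
\Omega^a&=\left(]0,L[\times]l_2,l_3[\right)\cup\left(I^a\times]l_1+h,l_2]\right),\\
\Omega^b&=\left(]0,L[\times]0,l_1[\right)\cup\left(I^b\times[l_1,l_2-h[\right),\\
\Omega^c&=\left(]0,L[\times]0,l_3[\right)\setminus\left(\overline{\Omega^a}\cup\overline{\Omega^b}\right).
\end{align*}
The boundary of $\Omega^c$ consists of
$$\Gamma^a=\partial\Omega^a\cap\partial\Omega^c,\qquad \Gamma^b=\partial\Omega^b\cap\partial\Omega^c,\qquad \Gamma=\{0,L\}\times]l_1,l_2[.$$

The abscissae of the sides of the fingers form the set
$$S=\{\varepsilon(k+\zeta_i):\ 0\leq k\leq n-1,\ 1\leq i\leq4\},$$
which has $4L/\varepsilon$ elements. For $t\in]0,L[\setminus S$, let $d(t)=\operatorname{dist}(t,S)$. The section of $\Omega^c$ by the line $x_1=t$ is an interval $]b(t),a(t)[$, where
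$$a(t)=\begin{cases}l_1+h,&t\in I^a,\\ l_2,&t\notin I^a,\end{cases}\qquad
b(t)=\begin{cases}l_2-h,&t\in I^b,\\ l_1,&t\notin I^b.\end{cases}$$
Its length is
\begin{equation}\label{height}
H(t)=a(t)-b(t)=\begin{cases}h,&t\in I^a\cup I^b,\\ l_2-l_1,&\text{otherwise}.\end{cases}
\end{equation}

\begin{Remark}\label{sector}\rm
Let $t\in]0,L[\setminus S$, let $s$ be a point of $S$ nearest to $t$, and let $B$ be the open disc of radius $h$ centred at $P=(s,a(t))$. By \eqref{small}, $B$ meets neither the stator, nor $\Gamma$, nor any line $x_1=s'$ with $s'\in S\setminus\{s\}$. Moreover, $2h<l_2-l_1$. Hence $B\cap\Omega^c$ is a circular sector with vertex $P$ whose two straight sides lie on $\Gamma^a$. Its opening $\theta$ is
\begin{itemize}
\item $3\pi/2$, if $P$ is a corner of the tip of a rotor finger;
\item $\pi/2$, if $P$ is a corner at the root of a rotor finger;
\item $\pi$, if $P$ faces a corner of the tip of a stator finger.
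\end{itemize}
\end{Remark}

\section{The problem}\label{problem}

The normalized potential $\phi_\varepsilon$ is the unique function in $H^1(\Omega^c)$ such that
\begin{equation}\label{weak}
\left\{\begin{array}{l}
\phi_\varepsilon=1\text{ on }\Gamma^a,\qquad \phi_\varepsilon=0\text{ on }\Gamma^b,\\[2mm]
\displaystyle\int_{\Omega^c}\nabla\phi_\varepsilon\cdot\nabla\psi\,dx=0,\quad\forall\psi\in H^1(\Omega^c)\text{ with }\psi=0\text{ on }\Gamma^a\cup\Gamma^b.
\end{array}\right.
\end{equation}
Thus $\phi_\varepsilon$ is harmonic in $\Omega^c$ and satisfies the homogeneous Neumann condition on $\Gamma$. Let $\nu=(\nu_1,\nu_2)$ be the outer unit normal of $\Omega^c$. At voltage $\varepsilon^\alpha V$, the longitudinal force on the rotor is $-\frac{\epsilon_0}{2}V^2$ times the integral in the following statement. For $\alpha\geq2$, this statement is Theorem 3.1 of \cite{GL}.

\begin{Theorem}\label{main}
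Let $\alpha>1$ and let $\phi_\varepsilon$ solve \eqref{weak}. Then
\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\int_{\Gamma^a}|\varepsilon^\alpha\nabla\phi_\varepsilon|^2\nu_2\,ds=L\left(\meas(\omega^a)+\meas(\omega^b)\right).
\end{equation}
\end{Theorem}

\section{{\it A priori} estimates}\label{estimates}

We use three textbook properties of harmonic functions in the plane (see \cite{ABR}, \cite{GT}).
\begin{itemize}
\item[(i)] If $w$ is harmonic and $|w|\leq1$ in a disc of centre $x$ and radius $\rho$, then $|\nabla w(x)|\leq2/\rho$.
\item[(ii)] A harmonic function that vanishes on a straight open piece of the boundary extends harmonically across it by odd reflection. Under the homogeneous Neumann condition, it extends by even reflection. For $H^1$ functions the boundary conditions may be taken in the weak sense, since the extension is then weakly harmonic.
\item[(iii)] A bounded harmonic function in a punctured disc extends harmonically to the whole disc.
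\end{itemize}

Testing \eqref{weak} with $(\phi_\varepsilon-1)^+$ and with $(-\phi_\varepsilon)^+$ shows that
\begin{equation}\label{max}
0\leq\phi_\varepsilon\leq1\quad\text{in }\Omega^c.
\end{equation}
By (ii), $\phi_\varepsilon$ is smooth up to $\Gamma^a$ away from the corners, so we can define
$$E_\varepsilon(t)=h\,|\nabla\phi_\varepsilon(t,a(t))|,\qquad t\in]0,L[\setminus S.$$
One has $\nu_2=0$ on the vertical part of $\Gamma^a$, and $\nu_2=1$ on its horizontal part, which is the graph of $a$. Therefore
\begin{equation}\label{force}
\int_{\Gamma^a}|\varepsilon^\alpha\nabla\phi_\varepsilon|^2\nu_2\,ds=\int_0^LE_\varepsilon(t)^2\,dt.
\end{equation}

The first estimate compares $E_\varepsilon$ with the scaled field $h/H$ between parallel plates.

\begin{Proposition}\label{far}
For every $t\in]0,L[\setminus S$,
$$\left|E_\varepsilon(t)-\frac{h}{H(t)}\right|\leq\frac{2h}{d(t)}.$$
\end{Proposition}

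\begin{proof}
Let $J$ be the component of $]0,L[\setminus S$ containing $t$. The functions $a$, $b$, $H$ are constant on $J$. In the rectangle $J\times]b,a[$, the function
\begin{equation}\label{w}
w=\phi_\varepsilon-\frac{x_2-b}{H}
\end{equation}
is harmonic and vanishes on both horizontal sides. Also $|w|\leq1$, by \eqref{max}.

If $0$ or $L$ is an endpoint of $J$, then $w$ satisfies the Neumann condition on the corresponding vertical side. In that case we double the rectangle across this side and extend $w$ evenly. In every case, the base of the rectangle now contains $]t-d(t),t+d(t)[$.

Successive odd reflections in the lines $x_2=b+jH$, $j\in\mathbb Z$, extend $w$ to a harmonic function in the strip $]t-d(t),t+d(t)[\times\mathbb R$, still with $|w|\leq1$. By (i),
$$\left|\nabla\phi_\varepsilon(t,a)-\left(0,\frac1H\right)\right|=|\nabla w(t,a)|\leq\frac{2}{d(t)}.$$
Multiplying by $h$ gives the claim.
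\end{proof}

This bound is not square integrable near $S$. The second estimate replaces it there.

\begin{Proposition}\label{near}
For every $t\in]0,L[\setminus S$ with $d(t)\leq h/2$,
$$E_\varepsilon(t)\leq12\left(\frac{d(t)}{h}\right)^{-1/3}.$$
\end{Proposition}

\begin{proof}
Choose a complex coordinate $z$, by a translation and a rotation, in which the sector of Remark \ref{sector} is $\{0<|z|<h,\ 0<\arg z<\theta\}$. Put $\lambda=\pi/\theta\in\{2/3,1,2\}$. The map $\xi=(z/h)^\lambda$ sends the sector conformally onto the upper half of the unit disc.

The function $W(\xi)=1-\phi_\varepsilon(z)$ is harmonic in this half disc, satisfies $|W|\leq1$, and vanishes continuously on $]-1,0[\,\cup\,]0,1[$. By (ii) and (iii), it extends to a harmonic function in the unit disc with $|W|\leq1$. Hence, by (i),
$$|\nabla W(\xi)|\leq6\quad\text{for }|\xi|\leq2/3.$$

Set $\tau=d(t)/h\leq1/2$. The point $(t,a(t))$ lies on a straight side of the sector, with $|z|=h\tau$. Its image satisfies $|\xi|=\tau^\lambda\leq2^{-2/3}<2/3$. The chain rule then gives
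$$E_\varepsilon(t)=h\left|\frac{d\xi}{dz}\right||\nabla W(\xi)|\leq6\lambda\tau^{\lambda-1}\leq12\,\tau^{-1/3}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

\begin{proof}
Define
$$G(\tau)=\begin{cases}12\,\tau^{-1/3},&0<\tau\leq1/2,\\ 2/\tau,&\tau>1/2,\end{cases}$$
and note that $G\in L^2(]0,+\infty[)$. For every $t\in]0,L[\setminus S$,
$$\left|E_\varepsilon(t)-\frac{h}{H(t)}\right|\leq G\left(\frac{d(t)}{h}\right).$$
Indeed, for $d(t)>h/2$ this is Proposition \ref{far}. For $d(t)\leq h/2$, both $E_\varepsilon(t)$ and $h/H(t)$ lie between $0$ and $G(d(t)/h)$, by Proposition \ref{near} and because $h/H\leq1$.

Since $d(t)=|t-s|$ for one of the $4L/\varepsilon$ points $s\in S$, it follows that
\begin{equation}\label{L2}
\int_0^L\left|E_\varepsilon-\frac hH\right|^2dt\leq\sum_{s\in S}\int_{\mathbb R}G\left(\frac{|t-s|}{h}\right)^2dt=8L\,\varepsilon^{\alpha-1}\int_0^{+\infty}G^2\,d\tau\longrightarrow0.
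\end{equation}
On the other hand, with $m=\meas(\omega^a)+\meas(\omega^b)$, formula \eqref{height} gives
\begin{equation}\label{plates}
\int_0^L\left(\frac hH\right)^2dt=Lm+\frac{L(1-m)\,\varepsilon^{2\alpha}}{(l_2-l_1)^2}\longrightarrow Lm.
\end{equation}
By the triangle inequality in $L^2(]0,L[)$, one obtains $\|E_\varepsilon\|_{L^2}^2\to Lm$. In view of \eqref{force}, this is \eqref{limit}.
\end{proof}

\begin{Remark}\rm
A little more work shows that the error in \eqref{limit} is $O(\varepsilon^{\alpha-1})$. Let $w$ be the function \eqref{w}, extended to the strip, and write $d=d(t)$. Applying (i) twice with radius $d/2$ gives $|\partial^2_{x_2}w|\leq16/d^2$ on the line $x_1=t$. By Rolle's theorem, $\partial_{x_2}w(t,\cdot)$ has a zero in $]b,a[$, so $|\partial_{x_2}w(t,a)|\leq16H/d^2$. Consequently, with $\tau=d/h$,
$$\left|E_\varepsilon(t)^2-\frac{h^2}{H^2}\right|\leq h^2|\nabla w(t,a)|^2+\frac{2h^2}{H}|\partial_{x_2}w(t,a)|\leq\frac{36}{\tau^2}.$$
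For $\tau\leq1/2$, the left-hand side is also at most $144\,\tau^{-2/3}$, by Proposition \ref{near}. Integrating as in \eqref{L2} and using \eqref{force} and \eqref{plates}, we find a constant $c$, independent of $\varepsilon$, such that
$$\left|\int_{\Gamma^a}|\varepsilon^\alpha\nabla\phi_\varepsilon|^2\nu_2\,ds-Lm\right|\leq c\,\varepsilon^{\alpha-1}$$
whenever \eqref{small} holds.
\end{Remark}

\begin{thebibliography}{9}

\bibitem{ABR} S. Axler, P. Bourdon, and W. Ramey, {\it Harmonic Function Theory}, 2nd ed., Springer, New York, 2001.

\bibitem{BLY} E. S. Bao, Y. Y. Li, and B. Yin, Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions, {\it Comm. Partial Differential Equations} 35 (2010), 1982--2006.

\bibitem{GL} A. Gaudiello and M. Lenczner, A two-dimensional electrostatic model of interdigitated comb drive in longitudinal mode, arXiv:1906.01872 (2019).

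\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Grisvard} P. Grisvard, {\it Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{LW} Ph. Lauren\c{c}ot and Ch. Walker, A stationary free boundary problem modeling electrostatic MEMS, arXiv:1111.1156 (2011).

\bibitem{Li} H. G. Li, Asymptotics for the electric field concentration in the perfect conductivity problem, arXiv:2004.06850 (2020).

\bibitem{Tang} W. C. Tang, T.-C. H. Nguyen, and R. T. Howe, Laterally driven polysilicon resonant microstructures, {\it Sensors and Actuators} 20 (1989), 25--32.

\end{thebibliography}

\end{document}
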